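\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{theoremlattice}{Theorem 3.4}
\newtheorem*{theorembasis}{Theorem 4.5}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Twisted sums, the Kadets distance and the rigidity of $c_0$ and $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study two forms of rigidity of a Banach space $X$: that every twisted sum of $X$ with itself is trivial, and that every space close enough to $X$ in the Kadets distance is isomorphic to $X$. We prove that, among infinite dimensional spaces with an unconditional basis, each of them characterizes $c_0$ and $\ell_1$. For the first one we treat arbitrary Banach lattices, and the only further separable example is $L_1$. We also obtain a twisted sum of $\ell_1$ and $c_0$ without local unconditional structure.
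\end{abstract}

\maketitle

\section{Introduction}

Given Banach spaces $Y$ and $X$, a Banach space $Z$ is called a twisted sum of $Y$ and $X$ if it sits in an exact sequence of bounded operators
\[
\xymatrix{ 0 \ar[r] & Y \ar[r] & Z \ar[r] & X \ar[r] & 0}
\]
The sequence is trivial when the copy of $Y$ is complemented, and one writes $\Ext(X,Y)=0$ if this is always the case. We stress that $Z$ is required to be locally convex. When $Y=X$ we speak of an extension of $X$.

Few spaces are known to satisfy $\Ext(X,X)=0$. This is so for $\ell_1$, which is projective, for $L_1(\mu)$, by Lindenstrauss' lifting principle, for $c_0$, by Sobczyk's theorem, and for injective spaces. On the other hand, Enflo, Lindenstrauss and Pisier \cite{ELP} found a nontrivial extension of $\ell_2$, and a local argument transfers it to every infinite dimensional B-convex space \cite{CC04}.

Kalton and Peck \cite{KP} used the map $x\mapsto x\log(|x|/\|x\|)$ to twist every space with an unconditional basis other than $c_0$. Their middle space is in general only quasi-Banach. It is locally convex if $X$ is B-convex \cite{K78}, and it is not if $X$ contains $\ell_1^n$'s uniformly on disjoint vectors. Complex interpolation always produces locally convex extensions \cite{RW}, and criteria for their nontriviality in scales of K\"othe spaces are given in \cite{K92}, \cite{CFG} and \cite{CCFG}. To use them, one first has to place $X$ in the interior of a suitable scale.

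A second form of rigidity comes from the Kadets distance \cite{Kad}, which measures how close two spaces can be placed inside a third one. Let us call $X$ \emph{isolated} if all spaces sufficiently close to $X$ are isomorphic to $X$. The spaces $c_0$ and $\ell_1$ are isolated, while $\ell_p$ is not for $1<p<\infty$; see Ostrovskii \cite{Ost} and Kalton and Ostrovskii \cite{KO}.

This leaves the problem of deciding which spaces are rigid in either sense. To our knowledge it has been open even for spaces with an unconditional basis. Natural candidates for further examples are the spaces which share with $c_0$ and $\ell_1$ the uniqueness of the unconditional basis up to permutation, like Tsirelson's space \cite{CK} or, for the second notion, $c_0\oplus\ell_1$. In this work we solve the problem for spaces with an unconditional basis, and we show that the first notion forces any Banach lattice to be an $L$-space or an $M$-space. We do not solve it for general Banach spaces.

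The paper is organized as follows. The rest of the Introduction collects what we need on twisted sums (1.1), the Kadets distance (1.2) and Banach lattices (1.3). In Section 2 we show that certain twisted sums of $\ell_1^N$ and $\ell_\infty^N$ are far from having an unconditional structure. Section 3 deals with extensions of lattices, and there we prove:

\begin{theoremlattice}
Let $X$ be a Banach lattice with $\Ext(X,X)=0$. Then $X$ is lattice isomorphic to an $AL$-space or to an $AM$-space.
\end{theoremlattice}

In Section 4 we construct small deformations of a space with an unconditional basis and show that they change its isomorphism class. This gives our main result:

\begin{theorembasis}
Let $X$ be an infinite dimensional Banach space with an unconditional basis. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is isomorphic to $c_0$ or to $\ell_1$.
\item[(b)] $\Ext(X,X)=0$.
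\item[(c)] $X$ is isolated.
\end{itemize}
\end{theorembasis}

Section 5 contains examples. In \ref{sec:5.2} we get a twisted sum of $\ell_1$ and $c_0$ without local unconditional structure. Nontrivial twisted sums of these spaces were found in \cite{CC04} and \cite{CCKY}, and Castillo and Sim\~oes \cite{CSi} proved that none of them is isomorphic to $\ell_1\oplus c_0$. In \ref{sec:5.3} we list the separable lattices with no nontrivial extension.

All spaces are real, and $p'$ is the exponent conjugate to $p$.

\subsection{Twisted Sums and Zero-linear Maps}
A homogeneous map $F$ from a dense subspace $X_0$ of $X$ into $Y$ is \emph{zero-linear} with constant $C$ if
\[
\Big\|\sum_{i=1}^n F(x_i)\Big\|\le C\sum_{i=1}^n\|x_i\|
\quad\text{whenever}\quad\sum_{i=1}^n x_i=0 .
\]
In that case $\|y-F(x)\|+\|x\|$ is equivalent to a norm on $Y\times X_0$, and the completion is a twisted sum of $Y$ and $X$. We use the vanishing of $\Ext$ through the following uniform boundedness principle (\cite{CC04}, see also \cite{CC}).

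\begin{props}\label{pro:ubp}
If $\Ext(X,Y)=0$, there is a constant $K_0$ such that every zero-linear map $F:X\to Y$ with constant $C$ can be written as $F=A+B$, with $A$ linear and $\|B(x)\|\le K_0C\|x\|$ for all $x\in X$.
\end{props}

The condition $\Ext(X,Y)=0$ passes to complemented subspaces of $X$ and of $Y$.

\subsection{The Kadets Distance}
The \emph{Kadets distance} $d_K(X,Y)$ is the infimum of the Hausdorff distances between the unit balls of isometric copies of $X$ and $Y$ in a common Banach space. Thus $X$ is isolated if there is $\varepsilon>0$ such that $d_K(X,Y)<\varepsilon$ implies that $Y$ is isomorphic to $X$.

This property does not depend on the choice of an equivalent norm. Indeed, suppose that $X,Y\subset W$ have unit balls at distance less than $\varepsilon$, and that $\|\cdot\|\le|\cdot|\le C\|\cdot\|$ on $X$. The formula $|w|=\inf_{x\in X}(|x|+C\|w-x\|)$ extends the new norm to $W$ with the same bounds, and the new unit balls of $X$ and $Y$ are at distance at most $2C\varepsilon$.

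\subsection{Banach Lattices}
We say that a Banach lattice $X$ \emph{contains $\ell_p^n$'s disjointly} if there is $C$ such that for each $n$ there are operators $a:\ell_p^n\to X$ and $a':X\to\ell_p^n$ of norm at most $C$ for which $a'a$ is the identity and $a$ sends the unit vectors to disjoint vectors. Notice that complementation is part of the definition.

As in \cite{CFG}, we consider the estimator $M_n(X)$, and we add its dual version:
\begin{align*}
M_n(X)&=\sup\{\|x_1+\dots+x_n\| : x_i\text{ disjoint},\ \|x_i\|\le1\},\\
m_n(X)&=\sup\{\|x_1\|+\dots+\|x_n\| : x_i\text{ disjoint},\ \|x_1+\dots+x_n\|\le1\}.
\end{align*}
If $X$ is a K\"othe function space with K\"othe dual $X'$, then $m_n(X)=M_n(X')$, as one sees by restricting norming functions to the supports. The following facts are classical (\cite{LT}, sections 1.b to 1.f, and \cite{MN}, chapter 2).

\begin{itemize}
\item[(L1)] Either $X$ is $p$-convex for some $p>1$ or it contains $\ell_1^n$'s disjointly. Either $X$ is $q$-concave for some $q<\infty$ or it contains $\ell_\infty^n$'s disjointly.
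\item[(L2)] The $p$-convexity or the $q$-concavity constant can be made equal to $1$ by an equivalent lattice norm. If $X$ is $q$-concave, $X^*$ is $q'$-convex with the same constant.
\item[(L3)] If $\sup_n M_n(X)<\infty$, then $X$ is lattice isomorphic to an $AM$-space. If $\sup_n m_n(X)<\infty$, then $X$ is lattice isomorphic to an $AL$-space.
\item[(L4)] If $X$ is $q$-concave, $q<\infty$, the band generated by a countable set is complemented. It can be represented as a K\"othe function space $V$ on a probability space with $V^*=V'$ and $V''=V$.
\end{itemize}

We use Krivine's calculus (\cite{LT}, 1.d), by which continuous positively homogeneous functions can be applied to finitely many vectors of a lattice, preserving identities and inequalities.

For $p>1$ we fix $C_p$ such that $2t|\log t|\le C_p(1+t^p)$ for all $t\ge0$, where $0\log0=0$. Hence, for every probability measure $m$ and every measurable $t\ge 0$,
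\begin{equation}\label{eq:entropy}
\int t^p\,dm\le1\quad\Longrightarrow\quad\int t|\log t|\,dm\le C_p .
\end{equation}

A Banach space $Y$ has \emph{local unconditional structure} (l.u.st.) in the sense of Gordon and Lewis \cite{GL} if there is $C$ such that the inclusion of any finite dimensional subspace into $Y$ factors as $TS$ through a space with a $1$-unconditional basis, with $\|S\|\|T\|\le C$. Every space with an unconditional basis has l.u.st. For a finite dimensional quasi-normed space $Z$, let $\lambda(Z)$ be the infimum of $\|S\|\|T\|$ over all such factorizations of the identity of $Z$. If $Y$ has l.u.st.\ with constant $C$ and the identity of $Z$ factors through $Y$ with constant $D$, then $\lambda(Z)\le CD$.

\section{Finite dimensional twisted sums and unconditional structure}

Let $N=2^m$, $m\ge1$, and let $G_N=\{-1,1\}^m$ carry the uniform probability. We write $L_p^N=L_p(G_N)$, a space isometric to $\ell_p^N$, and $\langle f,g\rangle=\int fg$. For a Walsh character $\chi$ we put $\hat g(\chi)=\langle g,\chi\rangle$. We apply the Kalton-Peck map on the Fourier side, a device studied systematically in \cite{CSa}.

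\begin{definition}\label{def:omega}
For a nonzero function $g$ on $G_N$, let $\Omega g$ be given by
\[
\widehat{\Omega g}(\chi)=\hat g(\chi)\log\frac{\sqrt N\,|\hat g(\chi)|}{\|g\|_2},
\]
and let $\Omega 0=0$. For $p\in\{1,2\}$, $Z_{p,N}$ is the space of pairs $(f,g)$ of functions on $G_N$ with the quasi-norm
\[
\|(f,g)\|=\|f-\Omega g\|_p+\|g\|_{p'} .
\]
\end{definition}

The next estimate is the usual duality inequality for the Kalton-Peck map.

\begin{lemma}\label{lem:sym}
For all $g$ and $h$ we have $|\langle\Omega g,h\rangle-\langle g,\Omega h\rangle|\le\|g\|_2\|h\|_2$. Consequently, $\Omega:L_{p'}^N\to L_p^N$ is zero-linear with constant $1$ for $p\in\{1,2\}$.
\end{lemma}

\begin{proof}
We may assume $\|g\|_2=\|h\|_2=1$. Then the difference is $\sum_\chi\hat g\hat h\log(|\hat g|/|\hat h|)$, summed over the characters where both coefficients are nonzero. The inequality follows from $st|\log(s/t)|\le(s^2+t^2)/2$.

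If $\sum g_i=0$, we deduce $|\langle\sum\Omega g_i,h\rangle|\le\|h\|_2\sum\|g_i\|_2$ for every $h$. It remains to use $\|\cdot\|_p\le\|\cdot\|_2\le\|\cdot\|_{p'}$.
\end{proof}

We now bound $\lambda(Z_{1,N})$ from below by averaging a trace, as in the method of Gordon and Lewis \cite{GL}.

\begin{props}\label{pro:lust}
$\lambda(Z_{1,N})\ge\frac1{30}\sqrt L$, where $L=\log\sqrt N$.
\end{props}

\begin{proof}
The functionals on $Z_{1,N}$ are the maps $\varphi_{h,k}(f,g)=\langle h,f\rangle+\langle k,g\rangle$. Writing
\[
\varphi_{h,k}(f,g)=\langle h,f-\Omega g\rangle+\big(\langle h,\Omega g\rangle-\langle\Omega h,g\rangle\big)+\langle k+\Omega h,g\rangle
\]
and using Lemma \ref{lem:sym}, we get $\|\varphi_{h,k}\|\le\|h\|_\infty+\|k+\Omega h\|_1$. Since $\Omega\chi=L\chi$, the functionals
\begin{equation}\label{eq:functionals}
(f,g)\mapsto g(t)\qquad\text{and}\qquad(f,g)\mapsto\hat f(\chi)-L\hat g(\chi)
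\end{equation}
have norm at most $1$, for each $t\in G_N$ and each character $\chi$.

Let $\epsilon$ be a random function on $G_N$ whose values are independent signs. The variables $\xi_\chi=\sqrt N\hat\epsilon(\chi)$ satisfy $\E\xi_\chi^4\le3$, and $s^2\log^2|s|\le1+s^4$. Therefore
\[
\E\|\Omega\epsilon\|_2^2=\frac1N\sum_\chi\E\,\xi_\chi^2\log^2|\xi_\chi|\le4,
\]
and so
\begin{equation}\label{eq:random}
\E\|(0,\epsilon)\|\le3,\qquad\E\|\varphi_{\epsilon,0}\|\le3 .
\end{equation}
Also, Khintchine's inequality gives $\|f\|_2\le\sqrt{2N}\,\E|\langle f,\epsilon\rangle|$ for every $f$.

For a functional $e^*=\varphi_{h,k}$ and a vector $e=(f,g)$, define
\begin{align*}
\alpha(e^*)&=\E|e^*(0,\epsilon)|=\E|\langle k,\epsilon\rangle|,\\
\beta(e)&=\frac1N\sum_t|g(t)|+\frac1N\sum_\chi|\hat f(\chi)-L\hat g(\chi)|+\E|\langle\epsilon,f\rangle| .
\end{align*}
We have $\|k\|_2\le\sqrt{2N}\,\alpha(e^*)$ and $\max_\chi|\hat g(\chi)|\le\beta(e)$. Moreover,
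\[
\frac LN\sum_\chi|\hat g(\chi)|\le\frac1N\sum_\chi|\hat f(\chi)-L\hat g(\chi)|+\frac{\|f\|_2}{\sqrt N}\le\sqrt2\,\beta(e).
\]
Thus $\|g\|_2^2\le\max|\hat g|\sum|\hat g|\le\sqrt2N\beta(e)^2/L$, and
\begin{equation}\label{eq:rankone}
|\langle k,g\rangle|\le\frac{2N}{\sqrt L}\,\alpha(e^*)\beta(e).
\end{equation}

Suppose now that the identity of $Z_{1,N}$ factors with constant $M$ through a space with a $1$-unconditional basis. This gives vectors $e_j=(f_j,g_j)$ and functionals $e_j^*=\varphi_{h_j,k_j}$ such that, for all $z$ and $\varphi$,
\[
z=\sum_j e_j^*(z)e_j,\qquad\sum_j|e_j^*(z)||\varphi(e_j)|\le M\|z\|\|\varphi\| .
\]
Average the last inequality over $z=(0,\epsilon)$ and, independently, over each of the three families of functionals that define $\beta$. By \eqref{eq:functionals} and \eqref{eq:random},
\[
\sum_j\alpha(e_j^*)\beta(e_j)\le3(1+1+3)M=15M .
\]
The operator $(f,g)\mapsto(0,g)$ has trace $N$. Hence \eqref{eq:rankone} yields
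\[
N=\sum_j\langle k_j,g_j\rangle\le\frac{30NM}{\sqrt L}. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:finite}
\textup{a)} For $p=1$ and for $p=2$ we have $\sup_N\lambda(Z_{p,N})=\infty$.

\textup{b)} If $A$ is linear and $\|\Omega g-Ag\|_1\le K\|g\|_\infty$ for all $g$ on $G_N$, then $30(1+K)^2\ge(\log\sqrt N)^{1/2}$.
\end{cor}

\begin{proof}
a) Only $p=2$ remains. The map $(f,g)\mapsto(\hat f-L\hat g,\hat g)$ identifies $Z_{2,N}$ with the span of the first $N$ two-dimensional blocks of the Kalton-Peck space $Z_2$. These spans increase to a dense subspace, so a uniform bound would give l.u.st.\ for $Z_2$. Johnson, Lindenstrauss and Schechtman \cite{JLS} proved that $Z_2$ fails l.u.st.

b) The map $(f,g)\mapsto(f-Ag,g)$ from $Z_{1,N}$ onto $L_1^N\oplus_1L_\infty^N$ and its inverse have norm at most $1+K$. So $\lambda(Z_{1,N})\le(1+K)^2$.
\end{proof}

\section{Convexity and extensions of Banach lattices}

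A $p$-convex lattice lies in the interior of the scale formed by its own convexifications and concavifications, and a $q$-concave one lies in the dual of such a scale. The two maps used below are the corresponding derivations in the sense of \cite{RW} and \cite{K92}, but we check their properties directly. To detect nontriviality we test them on a nearly extremal family and average over signs, a technique found in \cite{CFG} for disjoint vectors and in \cite{Cor} for Rademacher type.

\begin{lemma}\label{lem:norming}
Let $E$ be a K\"othe function space which is $p$-convex with constant $1$, $1<p<\infty$. Let $u\in E$ and $y\in E'$ be nonnegative unit vectors with $\int uy=1$. Then $u>0$ a.e.\ on $\supp y$, and for every $v\ge0$ in $E$
\[
\int_{\supp y}\Big(\frac vu\Big)^p\,uy\le\|v\|^p .
\]
\end{lemma}

\begin{proof}
For $t>0$, $p$-convexity gives
\[
\int y\,(u^p+tv^p)^{1/p}\le(1+t\|v\|^p)^{1/p}\le1+\frac tp\|v\|^p .
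\]
Subtract $\int yu=1$, divide by $t/p$ and let $t\to0$. The integrands are nonnegative. They tend to $yu^{1-p}v^p$ where $u>0$, and to $+\infty$ where $u=0<yv$. Both assertions follow from Fatou's lemma, the first one by taking $v>0$ a.e.
\end{proof}

\begin{props}\label{pro:convex}
Let $X$ be a $p$-convex Banach lattice, $1<p<\infty$. If $\Ext(X,X)=0$, then $\sup_nM_n(X)<\infty$.
\end{props}

\begin{proof}
We may assume that the convexity constant is $1$. Let $\omega(s)=s\log|s|$, and fix a Hamel basis of $X$. If $x=\sum_{j=1}^rc_jb_j$ is the expansion of $x\ne0$, the function
\[
h_x(t_1,\dots,t_r)=\omega\Big(\sum_jc_jt_j\Big)-\sum_jc_j\omega(t_j)
\]
is continuous and positively homogeneous. So we may define a homogeneous map $F:X\to X$ by
\[
F(x)=h_x(b_1,\dots,b_r)-x\log\|x\| .
\]

We show that $F$ is zero-linear. Let $a_i>0$ with $\sum a_i=1$, and let $s_i$ be real numbers, not all zero, with $\sum s_i=0$. Put $u=(\sum a_i|s_i/a_i|^p)^{1/p}$ and $t_i=|s_i|/(a_iu)$. Then $\sum a_it_i^p=1$, and by \eqref{eq:entropy}
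\[
\Big|\sum_i\big(\omega(s_i)-s_i\log a_i\big)\Big|=\Big|\sum_is_i\log t_i\Big|\le u\sum_ia_it_i|\log t_i|\le C_pu .
\]
Now take nonzero vectors with $\sum x_i=0$, normalized so that the numbers $a_i=\|x_i\|$ add up to $1$. The terms $c_j\omega(t_j)$ cancel in $\sum_i h_{x_i}$. So Krivine's calculus turns the last inequality into
\[
\Big|\sum_iF(x_i)\Big|\le C_p\Big(\sum_ia_i|x_i/a_i|^p\Big)^{1/p}.
\]
The right hand side has norm at most $C_p$, by $p$-convexity.

By Proposition \ref{pro:ubp}, $F=A+B$ with $A$ linear and $\|B(x)\|\le K\|x\|$. Given $n$, choose at most $n$ disjoint positive unit vectors $x_i$ such that $M=\|\sum x_i\|\ge M_n(X)/2$. For any signs $\epsilon_i$, the function $\omega(\sum\epsilon_is_i)-\sum\epsilon_i\omega(s_i)$ vanishes on the coordinate axes, and hence on disjoint vectors. It follows that
\begin{equation}\label{eq:defect}
B\Big(\sum\epsilon_ix_i\Big)-\sum\epsilon_iB(x_i)=F\Big(\sum\epsilon_ix_i\Big)-\sum\epsilon_iF(x_i)=-(\log M)\sum\epsilon_ix_i .
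\end{equation}

Let $f$ be a positive functional of norm one with $f(\sum x_i)=M$. Define positive functionals $f_i$ by $f_i(y)=\sup_kf(y\wedge kx_i)$ for $y\ge0$. Then $\sum f_i\le f$ and $f_i(x_j)=\delta_{ij}f(x_i)$. If $y_i$ are positive vectors in the unit ball, the vectors $y_i\wedge kx_i$ are disjoint, so $\sum f_i(y_i)\le M_n(X)$.

Apply the functional $\sum\epsilon_jf_j$, whose norm is at most $1$, to \eqref{eq:defect} and average over the signs. We obtain
\[
M\log M\le KM+\sum_if_i(|B(x_i)|)\le KM+KM_n(X)\le3KM .
\]
Therefore $M_n(X)\le2e^{3K}$.
\end{proof}

\begin{props}\label{pro:concave}
Let $X$ be a $q$-concave Banach lattice, $1<q<\infty$. If $\Ext(X,X)=0$, then $\sup_nm_n(X)<\infty$.
\end{props}

\begin{proof}
Countably many vectors determine all the numbers $m_n(X)$. By (L2) and (L4), we may thus assume that $X=X''$ is a K\"othe function space and that $E=X'=X^*$ is $p$-convex with constant $1$, where $p=q'$.

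For $x\neq0$ choose a nonnegative unit vector $u_x\in E$, depending only on $|x|/\|x\|$, such that $\int u_x|x|=\|x\|$. By Lemma \ref{lem:norming}, the formula
\[
\Theta(x)=x\log u_x
\]
defines a measurable function, taken to be zero off $\supp x$. Let $v$ be a nonnegative unit vector of $E$. We apply the same lemma and \eqref{eq:entropy} to $t=v/u_x$ and to the probability with density $u_x|x|/\|x\|$, and get
\begin{equation}\label{eq:theta}
\int_{\supp v}v\,|\Theta(x)-x\log v|\le C_p\|x\| .
\end{equation}
If $\sum x_i=0$, it follows that $\int v|\sum\Theta(x_i)|\le C_p\sum\|x_i\|$ for all such $v$. So $\sum\Theta(x_i)$ belongs to $X''=X$ and has norm at most $C_p\sum\|x_i\|$.

Subtracting from $\Theta$ the linear map that agrees with it on a Hamel basis, we obtain a zero-linear map from $X$ into $X$. By Proposition \ref{pro:ubp}, $\Theta=A+B$, where $A:X\to L_0$ is linear and $B:X\to X$ satisfies $\|B(x)\|\le K\|x\|$.

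Given $n$, choose at most $n$ disjoint positive unit vectors $v_i\in E$ such that $M=\|\sum v_i\|\ge M_n(E)/2=m_n(X)/2$. Let $S_i=\supp v_i$ and $v=\frac1M\sum v_i$. Take $x\ge0$ in the unit ball of $X$, supported in $\bigcup S_i$, with $\int xv\ge\frac12$. The vectors $x_i=x1_{S_i}$ satisfy $\sum\|x_i\|\le2M$.

Put $D=\Theta(x)-\sum\Theta(x_i)$. For a choice of signs, let $\epsilon=\sum\epsilon_i1_{S_i}$. Then
\[
\epsilon D=\Theta(\epsilon x)-\sum\epsilon_i\Theta(x_i)=B(\epsilon x)-\sum\epsilon_iB(x_i).
\]
Multiplying by $\epsilon v$, integrating and averaging over the signs gives
\[
\Big|\int vD\Big|\le K+\frac1M\sum_i\int v_i|B(x_i)|\le3K .
\]
On the other hand,
\[
D=\big(\Theta(x)-x\log v\big)-\sum_i\big(\Theta(x_i)-x_i\log v_i\big)-x\log M .
\]
By \eqref{eq:theta}, the integrals of $v$ against the first term and against the sum are bounded in modulus by $C_p$ and by $C_p\sum\|x_i\|/M\le2C_p$. Hence $\frac12\log M\le3K+3C_p$, which bounds $m_n(X)$ independently of $n$.
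\end{proof}

\begin{theorem}\label{thm:lattice}
Let $X$ be a Banach lattice with $\Ext(X,X)=0$. Then $X$ is lattice isomorphic to an $AL$-space or to an $AM$-space.
\end{theorem}

\begin{proof}
If $X$ is $p$-convex for some $p>1$ or $q$-concave for some $q<\infty$, we use the previous two propositions and (L3). Otherwise, by (L1), for each $N=2^m$ there are operators
\[
L_1^N\xrightarrow{\ a\ }X\xrightarrow{\ a'\ }L_1^N,\qquad L_\infty^N\xrightarrow{\ b\ }X\xrightarrow{\ b'\ }L_\infty^N
\]
of norm at most a fixed $C$, such that $a'a$ and $b'b$ are identities. The map $a\Omega b':X\to X$ is zero-linear with constant $C^2$, so it is within $K_0C^2$ of a linear map. Composing with $a'$ and $b$, we see that $\Omega:L_\infty^N\to L_1^N$ is within $K_0C^4$ of a linear map. For large $N$ this contradicts Corollary \ref{cor:finite}.
\end{proof}

\section{Unconditional bases and the Kadets distance}

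A nontrivial extension of $X$ provides spaces close to $X\oplus X$, but not spaces close to $X$, and it does not say whether the isomorphism class changes. So the second form of rigidity needs further arguments. We use two kinds of deformations: the first one destroys the unconditional structure, and the second one preserves it but alters the growth of the estimators.

In this section bases are normalized and $1$-unconditional, and $c_{00}$ is the space of finitely supported vectors.

\begin{props}\label{pro:perturb}
Let $X$ have an unconditional basis and let $p\in\{1,2\}$. Suppose that $X$ contains both $\ell_p^n$'s and $\ell_{p'}^n$'s disjointly. Then for each $0<\delta\le\frac12$ there is a Banach space $Y$ without l.u.st.\ such that $d_K(X,Y)\le4\delta$.
\end{props}

\begin{proof}
After a small perturbation, the disjoint vectors in the hypothesis may be taken finitely supported. At most $r$ of them meet a given set of $r$ coordinates. So there is $C\ge1$ with the following property. For any prescribed powers of two $N_k$, there are operators
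\[
L_p^{N_k}\xrightarrow{\ a_k\ }X\xrightarrow{\ a_k'\ }L_p^{N_k},\qquad L_{p'}^{N_k}\xrightarrow{\ b_k\ }X\xrightarrow{\ b_k'\ }L_{p'}^{N_k}\qquad(k\ge1)
\]
of norm at most $C$, such that $a_k'a_k$ and $b_k'b_k$ are identities, each of the pairs $(a_k,a_k')$ and $(b_k,b_k')$ involves only a finite set of coordinates, and all these sets are disjoint. Put $\delta_k=2^{-k}\delta/C^2$. By Corollary \ref{cor:finite} we can choose $N_k$ with $\lambda(Z_{p,N_k})\ge k/\delta_k$.

Define a homogeneous map $F:c_{00}\to c_{00}$ by the finite sum
\[
F(x)=\sum_k\delta_k\,a_k\Omega(b_k'x).
\]
Since $b_k'F(x)=0$ for all $k$, we have $F(x\pm F(x))=F(x)$. Therefore $\Phi(x)=x+F(x)$ is a bijection of $c_{00}$, with inverse $y\mapsto y-F(y)$.

We embed $X$ isometrically in $\ell_\infty(B_{X^*})$ by $(Ix)(x^*)=x^*(x)$. For $y\in c_{00}$ and $x^*\in B_{X^*}$ let
\[
(Jy)(x^*)=x^*(y)-\sum_k\delta_k\langle\Omega(a_k^*x^*),b_k'y\rangle ,
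\]
where $a_k^*x^*$ is seen as an element of $L_{p'}^{N_k}$. The map $J$ is linear, and
\[
(J\Phi(x)-Ix)(x^*)=\sum_k\delta_k\big(\langle a_k^*x^*,\Omega(b_k'x)\rangle-\langle\Omega(a_k^*x^*),b_k'x\rangle\big).
\]
By Lemma \ref{lem:sym}, $J$ takes values in $\ell_\infty(B_{X^*})$ and
\begin{equation}\label{eq:close}
\|J\Phi(x)-Ix\|_\infty\le C^2\sum_k\delta_k\|x\|=\delta\|x\| .
\end{equation}
Let $Y$ be the completion of $c_{00}$ for the norm $\|y\|_Y=\|Jy\|_\infty$. From \eqref{eq:close} we get
\[
\tfrac12\|\Phi^{-1}(y)\|_X\le\|y\|_Y\le2\|\Phi^{-1}(y)\|_X .
\]
Also, each vector in the unit ball of $I(X)$ or of $J(Y)$ is at distance at most $2\delta$ from the other space. So $d_K(X,Y)\le4\delta$.

Finally, define $S_k:Z_{p,N_k}\to Y$ and $T_k:Y\to Z_{p,N_k}$ by
\[
S_k(f,g)=\delta_ka_kf+b_kg,\qquad T_ky=(\delta_k^{-1}a_k'y,\ b_k'y).
\]
Then $T_kS_k$ is the identity. Since $\Phi^{-1}(S_k(f,g))=\delta_ka_k(f-\Omega g)+b_kg$, we have $\|S_k\|\le2C$. If $x=\Phi^{-1}(y)$, then
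\[
\|T_ky\|=\delta_k^{-1}\|a_k'x\|_p+\|b_k'x\|_{p'}\le\frac{4C}{\delta_k}\|y\|_Y .
\]
Thus the identity of $Z_{p,N_k}$ factors through $Y$ with constant $8C^2/\delta_k$. As $\lambda(Z_{p,N_k})\ge k/\delta_k$ for every $k$, the space $Y$ fails l.u.st.
\end{proof}

Let $E$ have an unconditional basis. For $r\ge1$, its \emph{$r$-convexification} $E_r$ is the completion of $c_{00}$ for the norm $\||x|^r\|_E^{1/r}$. We denote by $E_r^\circ$ the closed span of the coordinate functionals in $E_r^*$. Clearly
\begin{equation}\label{eq:growth}
m_n(E_r^\circ)=M_n(E_r)=M_n(E)^{1/r}.
\end{equation}

Kalton and Ostrovskii \cite{KO} showed that complex interpolation scales are continuous for $d_K$, and they estimated $d_K(\ell_p,\ell_q)$ with the Mazur map. We adapt the second argument.

\begin{lemma}\label{lem:mazur}
If $E$ is $p$-convex with constant $1$, $1<p<\infty$, then $d_K(E,E_r)\to0$ and $d_K(E^\circ,E_r^\circ)\to0$ as $r\downarrow1$.
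\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of pairs $\rho=(\sigma,v)$, where $\sigma$ is a sequence of signs and $v\in c_{00}$ is a nonnegative unit vector of $E$. Let $\mathcal P$ be the set of triples $\pi=(\tau,u,m)$, where $(\tau,u)\in\mathcal U$ and $m$ is a probability on $\supp u$ such that
\[
\sum_{i\in\supp u}m_i(v_i/u_i)^p\le\|v\|_E^p\qquad\text{for all }v\ge0\text{ in }c_{00}.
\]
Put $x_r(\rho)=\sigma v^{1/r}$ and $y_r(\pi)=\tau mu^{-1/r}$, the latter being zero off $\supp u$. Then
\begin{equation}\label{eq:kernel}
\langle y_r(\pi),x_r(\rho)\rangle=\sum_{i\in\supp u}\sigma_i\tau_im_it_i^{1/r},\qquad t_i=v_i/u_i .
\end{equation}

The vectors $x_r(\rho)$ are exactly the finitely supported unit vectors of $E_r$. The same is true of the vectors $y_r(\pi)$ in $E_r^\circ$. Indeed, $y_r(\pi)$ has norm at most $1$ by \eqref{eq:kernel} and Jensen's inequality, and it takes the value $1$ at $x_r(\tau,u)$. Conversely, let $y\in c_{00}$ be a unit vector of $E_r^\circ$, and choose a nonnegative unit vector $w\in c_{00}$ of $E_r$ with $\langle|y|,w\rangle=1$. The space $E_r$ is $pr$-convex with constant $1$. So Lemma \ref{lem:norming} shows that $\pi=(\operatorname{sgn}y,w^r,|y|w)$ belongs to $\mathcal P$ and that $y=y_r(\pi)$.

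Let $\eta(r)=\sup_{t\ge0}|t^{1/r}-t|/(1+t^p)$. Since $p>1$, we have $\eta(r)\to0$ as $r\downarrow1$. By \eqref{eq:kernel},
\[
|\langle y_r(\pi),x_r(\rho)\rangle-\langle y_1(\pi),x_1(\rho)\rangle|\le2\eta(r)\qquad(\pi\in\mathcal P,\ \rho\in\mathcal U).
\]
The functionals $y_r(\pi)$ embed $E_r$ isometrically in $\ell_\infty(\mathcal P)$, and the last inequality says that the images of $x_r(\rho)$ and $x_1(\rho)$ are within $2\eta(r)$. Hence $d_K(E,E_r)\le2\eta(r)$. Exchanging the roles of $\mathcal P$ and $\mathcal U$ gives $d_K(E^\circ,E_r^\circ)\le2\eta(r)$.
\end{proof}

The estimators depend on the lattice structure. What allows us to compare them under a linear isomorphism is the following result of Casazza and Kalton (\cite{CK}, Theorem 3.5), which we state in the case we need.

\begin{theorem}\label{thm:CK}
Let $X$ and $Y$ be isomorphic spaces with unconditional bases, and suppose that $X$ does not contain $\ell_2^n$'s disjointly. Then, for some integer $d$, the basis of $X$ is equivalent to a disjoint sequence in the direct sum $Y^d$.
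\end{theorem}

\begin{props}\label{pro:nonisom}
Let $X$ be $E$ or $E^\circ$, and let $X_r$ be $E_r$ or $E_r^\circ$, respectively. Suppose that $X$ does not contain $\ell_2^n$'s disjointly, and that $X_r$ is isomorphic to $X$ for some $r>1$. Then $X$ is isomorphic to $c_0$ or to $\ell_1$.
\end{props}

\begin{proof}
By Theorem \ref{thm:CK} there is an isomorphic embedding of $X$ into $X_r^d$ that preserves disjointness. So there is a constant $D$ such that $M_n(X)\le DM_n(X_r)$ and $m_n(X)\le Dm_n(X_r)$ for all $n$. In both cases \eqref{eq:growth} gives
\[
M_n(E)\le D\,M_n(E)^{1/r}.
\]
Hence $M_n(E)$ is bounded, which means that the basis of $E$ is equivalent to that of $c_0$. The basis of $E^\circ$ is then equivalent to that of $\ell_1$.
\end{proof}

\begin{theorem}\label{thm:basis}
Let $X$ be an infinite dimensional Banach space with an unconditional basis. The following are equivalent:
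\begin{itemize}
\item[(a)] $X$ is isomorphic to $c_0$ or to $\ell_1$.
\item[(b)] $\Ext(X,X)=0$.
\item[(c)] $X$ is isolated.
\end{itemize}
\end{theorem}

\begin{proof}
As recalled in the Introduction, (a) implies (b), and (a) implies (c) by \cite{KO}, Section 5. All three conditions are invariant under renorming.

If (b) holds, Theorem \ref{thm:lattice} shows that the normalized basis is equivalent to that of $\ell_1$ or to that of $c_0$.

Suppose that (c) holds. Then all spaces close enough to $X$ have l.u.st. By Proposition \ref{pro:perturb} with $p=2$, $X$ does not contain $\ell_2^n$'s disjointly. By the same proposition with $p=1$ and by (L1), $X$ is $p$-convex for some $p>1$ or $q$-concave for some $q<\infty$. After renorming as in (L2), we have $X=E$ or $X=E^\circ$, where $E$ is $p$-convex with constant $1$ for some $1<p<\infty$. By Lemma \ref{lem:mazur} and (c), $X_r$ is isomorphic to $X$ for some $r>1$. Now (a) follows from Proposition \ref{pro:nonisom}.
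\end{proof}

\section{Examples}

\subsection{Reflexive lattices}
No infinite dimensional $AL$-space or $AM$-space is reflexive. So every infinite dimensional reflexive Banach lattice has a nontrivial extension, and it is not isolated if it has an unconditional basis.

Tsirelson's space $T$ is a case in which the Kalton-Peck construction leaves the category of Banach spaces. Indeed, $T$ contains $\ell_1^n$'s disjointly, and on them the defect in \eqref{eq:defect} has norm of order $n\log n$. However, $T$ is $q$-concave for every $q>1$, and the map $x\mapsto x\log u_x$ of Proposition \ref{pro:concave} defines a nontrivial extension of $T$ which is a reflexive Banach space.

\subsection{Twisted sums of \texorpdfstring{$\ell_1$ and $c_0$}{l1 and c0}}\label{sec:5.2}
By Proposition \ref{pro:perturb}, each of the spaces $c_0\oplus\ell_1$, $c_0(\ell_1)$ and $\ell_1(c_0)$ is a limit, in the Kadets distance, of spaces without l.u.st. In particular, the direct sum of two isolated spaces need not be isolated. We also have:

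\begin{props}
There is a twisted sum $0\to\ell_1\to Z\to c_0\to0$ in which $Z$ fails l.u.st.
\end{props}

\begin{proof}
Choose $N_k$ with $\lambda(Z_{1,N_k})\ge4^k$, and write $\ell_1=(\bigoplus L_1^{N_k})_1$ and $c_0=(\bigoplus L_\infty^{N_k})_0$. On finitely supported sequences put $F((g_k)_k)=(2^{-k}\Omega g_k)_k$. By Lemma \ref{lem:sym}, $F$ is zero-linear with constant $1$, so it defines a twisted sum $Z$. The $k$-th blocks are uniformly complemented in $Z$, and the map $(f,g)\mapsto(2^{-k}f,g)$ identifies $Z_{1,N_k}$ with the $k$-th block with distortion $O(2^k)$. If $Z$ had l.u.st., we would get $\lambda(Z_{1,N_k})=O(2^k)$.
\end{proof}

\subsection{Separable lattices}\label{sec:5.3}

\begin{theorem}
A separable infinite dimensional Banach lattice $X$ satisfies $\Ext(X,X)=0$ if and only if it is isomorphic, as a Banach space, to $c_0$, $\ell_1$ or $L_1[0,1]$.
\end{theorem}

\begin{proof}
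We have already mentioned that the condition is sufficient. Suppose $\Ext(X,X)=0$ and apply Theorem \ref{thm:lattice}. A separable infinite dimensional $AL$-space is isomorphic to $\ell_1$ or to $L_1[0,1]$.

A separable $AM$-space is isomorphic to $C(K)$ for some compact metric space $K$, by a theorem of Benyamini \cite{Ben}. If this space is not isomorphic to $c_0$, then $K$ contains a copy of the ordinal interval $[0,\omega^\omega]$, and so $C(K)$ has complemented copies of $C(\omega^\omega)$ and of $c_0$. This is impossible, because $\Ext(c_0,C(\omega^\omega))\ne0$ \cite{CCKY}.
\end{proof}

\section{Final Remarks}

Part of Theorem \ref{thm:lattice} does not depend on the order: its proof shows that a Banach space with $\Ext(X,X)=0$ cannot contain uniformly complemented copies of both $\ell_1^n$ and $\ell_\infty^n$. In the remaining cases the order is what supplies a scale through $X$, and we have no substitute for it, even when $X$ is complemented in a lattice. So the classification for general spaces remains open, and in particular so does the following

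\begin{question}
Is there an infinite dimensional reflexive Banach space which is isolated, or which has no nontrivial extension?
\end{question}

\end{document}
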